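\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\DA}{\mathcal{D}A}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\Zplu}{\Zpl^{\times}}
\newcommand{\Psiq}{\Psi^{q}}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete modules by reduction modulo $p$]{Discrete modules over
the ring of $K$-theory operations, by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Clarke, Crossley and Whitehouse proved that the discrete modules
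    over the ring $K_{(p)}^{0}(K_{(p)})$ are exactly the locally
    finitely generated ones, and that they form a category isomorphic
    to Bousfield's category of modules with Adams operations.  We
    give short proofs of both theorems.  The only calculation needed
    is the factorisation of $X^{p-1}-1$ over~$\Fp$.
\end{abstract}


\maketitle

\section{Introduction}

Let $p$ be an odd prime.  In~\cite{CCW05} Clarke, Crossley and
Whitehouse exhibited the ring $A=K_{(p)}^{0}(K_{(p)})$ of stable
operations as a completion of a polynomial ring.  In~\cite{CCW07} they
used this description to prove two main theorems: discreteness of an
$A$-module is equivalent to local finite generation, and the category
of discrete modules is isomorphic to the category $\A(p)$ on which
Bousfield based his classification of $K_{(p)}$-local
spectra~\cite{Bousfield85}.  We reprove both, starting from the same
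description of~$A$ and using no result of~\cite{CCW07}.

Section~\ref{discrete} sets out that description and records the one
congruence that we need.

Section~\ref{localfg} treats local finite generation.  The proof
in~\cite{CCW07} studies the structure constants of~$A$, handles finite
modules through a criterion for units and free modules through the
theory of slender groups, and joins the two cases by congruences
modulo high powers of~$p$.  Hignett and Whitehouse~\cite{HW} later
gave a simpler and more general proof.  It retains the division into
cases, the unit criterion, slenderness and the higher congruences.
Our proof needs none of these four.  Given an element~$x$, the
pigeonhole principle supplies an operation which kills~$x$ and which,
modulo~$p$, generates one of the filtration ideals of~$A$.  By
Nakayama's lemma the whole ideal kills~$x$.

Section~\ref{bousfield} treats Bousfield's category.  The overall plan
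is that of~\cite[\S4]{CCW07}, where it is carried out using explicit
expansions of the Adams operations, divisibility of Gaussian binomial
coefficients and, again, the higher congruences.  We replace these
calculations by two facts: a sublattice of full rank has finite index,
and a descending chain of finite groups stabilises.  The changes
needed for the Adams summand are listed in an appendix.

The ideas combined in Section~\ref{localfg} have precedents.  Hignett
and Whitehouse~\cite[\S6]{HW} are guided by the resemblance of $A$ to
a power series ring, and for finite modules they apply the pigeonhole
principle to single basis elements.  We apply it to infinite sums of
basis elements.  Counting such sums is a standard device in the theory
of slender groups; compare S\k{a}siada's
theorem~\cite[\S94]{Fuchs} and the work of Conner and
Corson~\cite{CC}.  Killing a filtration ideal by divisibility is the
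idea of~\cite[Corollary~3.7]{CCW07}, and our Lemma~\ref{generator} is
a variant of the divisibility statement
in~\cite[Proposition~3.3]{CCW07}.

\section{The Ring $A$ and its Discrete Modules}
\label{discrete}

For $j\in\Zplu$ there is a stable Adams operation $\Psi^{j}\in A$.  It
acts on $\pi_{2e}(K_{(p)})\cong\Zpl$ as multiplication by~$j^{e}$, and
$\Psi^{i}\Psi^{j}=\Psi^{ij}$.  Fix an integer~$q$ which is a primitive
root modulo~$p^{2}$, and hence modulo every power of~$p$.  Let $E_{n}$
consist of the first $n$ terms of the sequence $0,1,-1,2,-2,\dotsc$.
Thus $E_{n}$ is a set of $n$ consecutive integers, and the $E_{n}$
increase with union~$\Z$.  Put
$$
\Theta_{n}(X)=\prod_{e\in E_{n}}(X-q^{e})\in\Zpl[X],
\qquad
\Phi_{n}=\Theta_{n}(\Psiq)\in A.
$$

\begin{thm}[{\cite[Theorem~6.2]{CCW05}}]\label{basis}
    The map $(a_{n})\mapsto\sum_{n\ge 0}a_{n}\Phi_{n}$ is an
    isomorphism of $\Zpl$-modules $\prod_{n\ge 0}\Zpl\to A$.
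    \qed
\end{thm}

Here the infinite sum acts on $\pi_{2e}(K_{(p)})$ as multiplication by
the finite sum $\sum_{n}a_{n}\Theta_{n}(q^{e})$.

Let $A_{n}$ be the set of sums with $a_{0}=\dots=a_{n-1}=0$, and let
$$
\chi_{n}:A\to\Zpl^{E_{n}}
$$
be the ring homomorphism which records the action on
$\pi_{2e}(K_{(p)})$ for $e\in E_{n}$.  It sends $\sum a_{i}\Phi_{i}$
to the list of values of $\sum_{i<n}a_{i}\Theta_{i}$, a polynomial of
degree less than~$n$, at $n$ distinct points.  So $A_{n}$ is the
kernel of~$\chi_{n}$, and is an ideal.  By Theorem~\ref{basis}, the
substitution $X\mapsto\Psiq$ gives ring isomorphisms
\begin{equation}\label{limit}
    \Zpl[X]/(\Theta_{n})\cong A/A_{n},
    \qquad
    \varprojlim_{n}\Zpl[X]/(\Theta_{n})\cong A.
\end{equation}
In particular $A$ is commutative.  It is topologised by taking the
$A_{n}$ as basic neighbourhoods of zero.

\begin{defn}
    An $A$-module $M$ is \emph{discrete} if the action
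    $A\times M\to M$ is continuous when $M$ carries the discrete
    topology.  We write $\DA$ for the category of such modules and
    $A$-linear maps.
\end{defn}

The sets $A\times\{x\}$ form an open cover of $A\times M$, and a
homomorphism to a discrete group is continuous precisely when its
kernel is open.  So $M$ is discrete if and only if every $x\in M$ is
killed by some~$A_{n}$.

From now on we write
$$
d=p-1,
\qquad
t=X^{d}-1\in\Fp[X].
$$

\begin{lemma}\label{fermat}
    For $r\ge 0$, the reduction of $\Theta_{rd}$ modulo~$p$
    is~$t^{r}$.
\end{lemma}

\begin{proof}
    As $e$ runs through $rd$ consecutive integers, $q^{e}$ takes each
    non-zero value modulo~$p$ exactly $r$ times, and
    $\prod_{a\in\Fp^{\times}}(X-a)=t$.
\end{proof}

\section{Local Finite Generation}
\label{localfg}

\begin{defn}
    We call an $A$-module \emph{locally finitely generated} if each of
    its cyclic submodules $Ax$ is a finitely generated $\Zpl$-module.
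\end{defn}

\begin{thm}[{\cite[Theorem~3.2]{CCW07}}]\label{lfg}
    The discrete $A$-modules are precisely the locally finitely
    generated ones.
\end{thm}

The proof uses one lemma.

\begin{lemma}\label{generator}
    If $\alpha\in\Phi_{rd}+A_{(r+1)d}$, then
    $A_{rd}=A\alpha+pA_{rd}$.
\end{lemma}

\begin{proof}
    Let $\Lambda=\varprojlim_{s}\Fp[X]/(t^{s})$.  Its elements can be
    written uniquely as series $\sum_{i\ge 0}f_{i}t^{i}$, with
    $f_{i}\in\Fp[X]$ of degree less than~$d$.  By \eqref{limit} and
    Lemma~\ref{fermat}, reduction modulo~$p$ defines a ring
    homomorphism $A\to\Lambda$ which, for every~$s$, sends $\Phi_{sd}$
    to~$t^{s}$ and $A_{sd}$ into~$t^{s}\Lambda$.  The monic
    polynomials $\Theta_{0},\dots,\Theta_{sd-1}$ give bases of both
    $\Zpl[X]/(\Theta_{sd})$ and $\Fp[X]/(t^{s})$.  In these
    coordinates our homomorphism is the reduction map
    $\prod_{n}\Zpl\to\prod_{n}\Fp$, so it is surjective with
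    kernel~$pA$.

    The image of $\alpha$ has the form $t^{r}(1-t\lambda)$ with
    $\lambda\in\Lambda$.  Since $1-t\lambda$ has inverse
    $\sum_{i\ge 0}(t\lambda)^{i}$, this image generates the
    ideal~$t^{r}\Lambda$.  Any $\beta\in A_{rd}$ can therefore be
    written as $\beta=\gamma\alpha+p\delta$ with $\gamma,\delta\in A$.
    Then $p\delta\in A_{rd}$, and so $\delta\in A_{rd}$ because
    $A/A_{rd}$ is torsion-free.  The opposite inclusion holds because
    $\alpha\in A_{rd}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lfg}]
    If $A_{n}x=0$, then $Ax$ is a quotient of $A/A_{n}$, and so is
    finitely generated over~$\Zpl$.

    Conversely, suppose that $Ax$ is finitely generated over~$\Zpl$.
    Then it is countable.  There are uncountably many operations
    $$
    \sum_{r\in S}\Phi_{rd},
    \qquad
    S\subseteq\{0,1,2,\dots\},
    $$
    so two of them take the same value on~$x$.  Subtracting one from
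    the other, in the appropriate order, gives
    $\alpha\in\Phi_{rd}+A_{(r+1)d}$ with $\alpha x=0$, where $r$ is
    the first index at which they differ.  By Lemma~\ref{generator},
    $$
    A_{rd}x=pA_{rd}x.
    $$
    As a submodule of~$Ax$, the $\Zpl$-module $A_{rd}x$ is finitely
    generated, so it is zero by Nakayama's lemma.
\end{proof}

\begin{remark}
    The proof gives a stronger statement.  A module is discrete
    provided only that each $Ax$ has cardinality less than
    $2^{\aleph_{0}}$ and has no non-zero divisible subgroup.  Indeed,
    the first condition suffices for the counting argument, and the
    equation $A_{rd}x=pA_{rd}x$ says that $A_{rd}x$ is divisible.
\end{remark}

\section{Comparison with Bousfield's Category}
\label{bousfield}

Let $R$ be the group ring $\Zpl[\Zplu]$, in which the group element
$j$ is written~$\Psi^{j}$.  The Adams operations give a ring
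homomorphism $R\to A$, along which any $A$-module may be restricted.
We also write $\Phi_{n}$ for the element $\Theta_{n}(\Psiq)$ of~$R$.

\begin{defn}[\cite{Bousfield85}]\label{bousfielddefn}
    A \emph{Bousfield module} is an $R$-module in which every cyclic
    submodule $N=Rx$ has the following properties.
    \begin{itemize}
        \item[(a)] $N$ is a finitely generated $\Zpl$-module.

        \item[(b)] Each $\Psi^{j}$ is diagonalisable on $N\otimes\Q$,
        with eigenvalues of the form $j^{e}$, $e\in\Z$.

        \item[(c)] Given $m\ge 1$, the group $\Zplu$ acts on
        $N/p^{m}N$ through its quotient $(\Z/p^{k})^{\times}$ for all
        large~$k$.
    \end{itemize}
    These modules and the $R$-linear maps between them form the
    category~$\A(p)$.
\end{defn}

\begin{thm}\label{restrict}
    Every discrete $A$-module restricts to a Bousfield module.
\end{thm}

\begin{proof}
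    Suppose that $A_{n}x=0$.  By~\eqref{limit}, $R$ maps onto
    $A/A_{n}$.  Hence $Rx=Ax$ is a quotient of $A/A_{n}$, which
    gives~(a).

    Use $\chi_{n}$ to identify $A/A_{n}$ with a subring $C$ of
    $\Zpl^{E_{n}}$, so that $\Psi^{j}$ becomes $(j^{e})_{e\in E_{n}}$.
    Both rings are free $\Zpl$-modules of rank~$n$, so
    $p^{s}\Zpl^{E_{n}}\subseteq C$ for some~$s$.  Thus
    $C\otimes\Q=\Q^{E_{n}}$, on which $\Psi^{j}$ acts diagonally with
    eigenvalues~$j^{e}$.  Passing to the quotient $Rx\otimes\Q$
    gives~(b).

    Finally, if $j\equiv 1\pmod{p^{m+s}}$, then
    $$
    \chi_{n}(\Psi^{j}-1)=(j^{e}-1)_{e\in E_{n}}
    \in p^{m+s}\Zpl^{E_{n}}\subseteq p^{m}C.
    $$
    So $\Psi^{j}$ acts as the identity on $Rx/p^{m}Rx$, and (c) holds
    for $k\ge m+s$.
\end{proof}

The converse rests on a second application of Lemma~\ref{fermat}.

\begin{lemma}\label{killed}
    Every element $x$ of a Bousfield module is killed by
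    some~$\Phi_{n}$.
\end{lemma}

\begin{proof}
    By (a) and~(b), the minimal polynomial of $\Psiq$ on $Rx\otimes\Q$
    divides $\Theta_{n}$ for large~$n$.  For such $n$ the module
    $R\Phi_{n}x$ lies in the torsion subgroup of~$Rx$, which is
    finite.  The chain
    $$
    Rx\supseteq R\Phi_{1}x\supseteq R\Phi_{2}x\supseteq\dotsb
    $$
    therefore stabilises: there are a finite module $F$ and an
    integer~$r$ such that $R\Phi_{n}x=F$ for all $n\ge rd$.

    Let $X$ act as~$\Psiq$.  Since $q^{dp^{k}}\equiv 1\pmod{p^{k}}$,
    condition~(c) for the cyclic module $F$ shows that
    $X^{dp^{k}}-1=t^{p^{k}}$ kills $F/pF$ for large~$k$.  By
    Lemma~\ref{fermat}, $t^{p^{k}}$ is the reduction of the polynomial
    $g=\Theta_{(r+p^{k})d}/\Theta_{rd}$.  Hence
    $$
    F=R\Phi_{(r+p^{k})d}\,x=g(\Psiq)F\subseteq pF.
    $$
    As $F$ is a finite $p$-group, it is zero, and so $\Phi_{rd}x=0$.
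\end{proof}

\begin{thm}\label{extend}
    Every Bousfield module $M$ is the restriction of exactly one
    discrete $A$-module.
\end{thm}

\begin{proof}
    In a discrete module the action is determined by that of~$\Psiq$
    through the formula
    \begin{equation}\label{action}
        \Bigl(\sum_{i\ge 0}a_{i}\Phi_{i}\Bigr)x
        =
        \sum_{i\ge 0}a_{i}\bigl(\Theta_{i}(\Psiq)x\bigr),
    \end{equation}
    in which the right-hand sum is finite.  This proves uniqueness.

    By Lemma~\ref{killed}, $M$ is the increasing union of the kernels
    of the~$\Phi_{n}$.  The kernel of $\Phi_{n}$ is a module over
    $\Zpl[X]/(\Theta_{n})\cong A/A_{n}$.  The resulting actions of~$A$
    are all given by~\eqref{action}, so together they make $M$ a
    discrete $A$-module.

    It remains to check that its restriction to~$R$ is the action we
    began with.  Write $\Psi^{j}$ for the original operators and
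    $\tilde\Psi^{j}$ for the new ones.  They agree when $j=q$, and by
    Theorem~\ref{restrict} both make $M$ a Bousfield module.  Fix
    $x\in M$ and $j\in\Zplu$, and let $L$ be the sum of the cyclic
    submodules generated by~$x$ under the two actions.  Given
    $m\ge 1$, take $k$ large enough in~(c) for both submodules, and
    choose $i\ge 0$ with $q^{i}\equiv j\pmod{p^{k}}$.  Then
    $$
    \Psi^{j}x\equiv(\Psiq)^{i}x\equiv\tilde\Psi^{j}x\pmod{p^{m}L}.
    $$
    By~(a), $L$ is finitely generated over~$\Zpl$, so
    $\bigcap_{m}p^{m}L=0$.  Thus $\Psi^{j}x=\tilde\Psi^{j}x$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.6]{CCW07}}]\label{isomorphism}
    Restriction along $R\to A$ is an isomorphism of categories
    $\DA\to\A(p)$.
\end{thm}

\begin{proof}
    Theorems~\ref{restrict} and~\ref{extend} show that this functor is
    well defined and bijective on objects.  An $R$-linear map between
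    discrete modules commutes with~$\Psiq$, and so is $A$-linear
    by~\eqref{action}.  Hence the functor is also bijective on
    morphisms.
\end{proof}

\section{Appendix: The Adams Summand}

Let $G$ be the periodic Adams summand and $B=G^{0}(G)$.  By
\cite[Theorem~6.13]{CCW05}, Theorem~\ref{basis} holds for~$B$ when
$\Theta_{n}$ is replaced by $\prod_{e\in E_{n}}(X-q^{(p-1)e})$.
Bousfield's corresponding category $\mathcal{B}(p)$ is obtained by
making two changes to Definition~\ref{bousfielddefn}.  In~(b) the
eigenvalues are powers of~$j^{p-1}$, and in~(c) the group
$(\Z/p^{k})^{\times}$ is replaced by its quotient $\Gamma_{k}$ by the
subgroup of order~$p-1$.

\begin{thm}
    The discrete $B$-modules are precisely the locally finitely
    generated ones, and restriction to~$R$ is an isomorphism from
    their category to~$\mathcal{B}(p)$.
\end{thm}

\begin{proof}
    Let $\chi_{n}$ record the action on $\pi_{2(p-1)e}(G)$ for
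    $e\in E_{n}$.  Then \eqref{limit} holds for~$B$, and
    Lemma~\ref{fermat} holds with $d=1$ and $t=X-1$.  With these
    values Section~\ref{localfg} applies as written.

    In the proof of Theorem~\ref{restrict} we now have
    $\chi_{n}(\Psi^{j})=(j^{(p-1)e})_{e\in E_{n}}$.  The last step
    therefore needs only $j^{p-1}\equiv 1\pmod{p^{m+s}}$, which says
    that $j$ is trivial in~$\Gamma_{m+s}$.  In the proof of
    Lemma~\ref{killed}, $q^{p^{k}}$ is trivial in~$\Gamma_{k}$, so
    $t^{p^{k}}=X^{p^{k}}-1$ again kills $F/pF$ for large~$k$.  The
    proofs of Theorems~\ref{extend} and~\ref{isomorphism} are
    unchanged.
\end{proof}

\end{document}
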